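\documentclass[11pt]{amsart}
\usepackage{amsmath, amssymb, amsthm}
\usepackage{hyperref}

\theoremstyle{plain}
\newtheorem{prop}{Proposition}[section]
\newtheorem{theo}[prop]{Theorem}
\newtheorem{lemm}[prop]{Lemma}
\theoremstyle{definition}
\newtheorem{defn}[prop]{Definition}
\newtheorem{eg}[prop]{Example}
\theoremstyle{remark}
\newtheorem*{rem}{Remark}

\newcommand{\CC}{\mathbb{C}}
\newcommand{\PP}{\mathbb{P}}
\newcommand{\QQ}{\mathbb{Q}}
\newcommand{\cF}{\mathcal{F}}
\newcommand{\cH}{\mathcal{H}}
\newcommand{\cO}{\mathcal{O}}
\newcommand{\cT}{\mathcal{T}}
\newcommand{\fa}{\mathfrak{a}}
\newcommand{\fm}{\mathfrak{m}}
\newcommand{\ext}[1]{{\textstyle\bigwedge^{#1}}}
\DeclareMathOperator{\Aut}{Aut}
\DeclareMathOperator{\Spec}{Spec}
\DeclareMathOperator{\ch}{ch}
\DeclareMathOperator{\Td}{Td}
\DeclareMathOperator{\GL}{GL}
\numberwithin{equation}{section}

\title[Singular varieties with tangency conditions]{A short proof of universality for singular varieties with tangency conditions}
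\author{Claude}
\date{Autonomous unpublished manuscript}

\begin{document}

\begin{abstract}
We give a short proof of Tzeng's theorem on universal polynomials which count zero loci of sections of a vector bundle with prescribed isolated singularities and prescribed tangencies to a smooth divisor.
The logarithm of the generating series is computed by explicit complexes of vector bundles, which are exact unless all the marked points coincide.
The Riemann--Roch theorem then shows that it is linear in the Chern numbers.
No cobordism theory or degeneration formula is needed.
We also lower the ampleness bound and make two necessary corrections to the original statement, both concerning assigned points.
\end{abstract}
\maketitle

\section{Introduction}

\subsection{History of the problem}
Caporaso and Harris \cite{CH} computed the numbers of nodal plane curves through general points by a recursion in which the curves also have prescribed contact with a line.
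In large degree these numbers behave polynomially, as was shown by Fomin and Mikhalkin \cite{FM} without tangency conditions and by Block \cite{Block} with them.

G\"ottsche \cite{Gott} conjectured that on any smooth projective surface, the nodal curves in a sufficiently ample linear system are counted by universal polynomials in four Chern numbers.
Tzeng \cite{Tz12} proved this with algebraic cobordism, and Kool, Shende and Thomas \cite{KST} proved it with the BPS calculus.
Li and Tzeng \cite{LT} and Rennemo \cite{Renn} extended it to arbitrary isolated singularities and to higher dimensions.
Related universality theorems have since been obtained by Ohmoto \cite{Ohm}, using operations in algebraic cobordism, and by Nesterov \cite{Nest}, using wall-crossing.

The general theorem with tangency conditions is due to Tzeng \cite{Tz}.
Her proof builds on \cite{LP, LeeP} to construct and compute a cobordism group of varieties with bundles and divisors.
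It then derives two degeneration formulae from the moduli stacks of Li and Wu \cite{LW}.
In this paper we prove the theorem directly, with Riemann--Roch as the main tool.

\subsection{Tangency conditions and non-induced singular type}\label{sect:type}
We work over $\CC$ and use the terminology of \cite{Tz}.
Fix positive integers $n$ and $r$.
Throughout, $Y$ is a smooth projective variety of dimension $n$, $D\subset Y$ is a smooth divisor, and $E$ is a vector bundle of rank $r$ on $Y$.
The \emph{Chern numbers} of $(Y,D,E)$ are the integrals over $Y$ of the degree $n$ monomials in $c_i(T_Y)$, $c_1(\cO(D))$ and $c_i(E)$.

Let $\alpha$ and $\beta$ be finite collections of isolated complete intersection singularities (ICIS) defined by $r$ equations in $(\CC^{n-1},0)$.
Let $\delta$ be a finite collection of ICIS defined by $r$ equations in $(\CC^n,0)$.
An ICIS of larger embedding dimension never occurs, so nothing is lost by excluding it.
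Smooth germs are allowed in $\alpha$ only.
Fix a list $\Omega=(p_1,\dots,p_{|\alpha|})$ of distinct points of $D$.

\begin{defn}
Let $X$ be the zero scheme of a section $s$ of $E$, and suppose that $X\subset Y$ and $X\cap D\subset D$ have pure codimension $r$.
The \emph{non-induced singular type} of $X$ is the collection of singularities of $X\setminus D$.
The \emph{tangency type} of $X$ is $(\alpha,\beta)$ if the germ of $X\cap D$ at each $p_i$ is $\alpha_i$, and the collection of singularities of $(X\cap D)\setminus\Omega$ is $\beta$.
When these two types are $\delta$ and $(\alpha,\beta)$, we say that $s$ and $X$ have \emph{type} $(\alpha,\beta,\delta)$.
\end{defn}

\subsection{Main results}
In Section \ref{sect:notations} we attach three integers to an ICIS $\sigma$: a length $N(\sigma)$, the Tjurina number $\tau(\sigma)$, and the degree $e(\sigma)>0$ of the variety of jets defining $\sigma$.
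We extend $N$ and $\tau$ to collections additively and $e$ multiplicatively, and put
$$N=N(\alpha)+N(\beta)+N(\delta),\qquad \kappa=(n-1)|\alpha|+\tau(\alpha)+\tau(\beta)+\tau(\delta).$$
Write $m_\sigma$ for the number of times $\sigma$ occurs in $\alpha$.
There are infinitely many variables $m_\sigma$, almost all zero on a given $\alpha$, and a polynomial in them means a formal sum of monomials of bounded degree.
We call $E$ \emph{$k$-very ample} if $H^0(E)$ surjects onto $H^0(E|_Z)$ whenever $Z\subset Y$ has length $k+1$.

\begin{theo}\label{thm:univ}
For each $\beta$ and $\delta$ there is a polynomial $T_{\beta,\delta}$ over $\QQ$, of degree $|\beta|+|\delta|$ in the Chern numbers and the $m_\sigma$, with the following property.
For all $Y$, $D$, $\alpha$, $\Omega$ and every $N$-very ample $E$, the number of subvarieties of type $(\alpha,\beta,\delta)$ in a general $\kappa$-dimensional linear subspace $\PP(V)\subset\PP(H^0(E))$ is $e(\alpha)\,T_{\beta,\delta}$.
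\end{theo}

\begin{rem}
This is \cite[Theorem 1.1]{Tz}, where $E$ is assumed to be $(N+n-r+1)$-very ample.
The statement printed there needs two corrections, which we have made.
First, it omits the factor $e(\alpha)$, and without this factor it is false (Example \ref{eg:cusp}).
Second, passing through a point imposes $r$ conditions and not $n-1$, so a smooth germ in $\alpha$ must be given the value $\tau=-(n-r-1)$.
Neither correction changes anything when $\alpha$ is empty, or for curves on surfaces.
\end{rem}

Take variables $y_\sigma$ and $z_\sigma$ for the ICIS allowed in $\beta$ and in $\delta$ respectively.
Put $y_\beta=\prod y_{\beta_i}$, $z_\delta=\prod z_{\delta_i}$ and
$$T_\alpha(Y,D,E)=\sum_{\beta,\delta}e(\alpha)\,T_{\beta,\delta}\,y_\beta z_\delta .$$
The same argument proves the product formula \cite[Theorem 1.2]{Tz}.

\begin{theo}\label{thm:prod}
Let $\Theta_1,\dots,\Theta_l$ be a basis of the degree $n$ part of the polynomial ring over $\QQ$ in $c_i(T_Y)$, $c_1(\cO(D))$ and $c_i(E)$.
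There are universal series $A_j,P_\sigma\in\QQ[[y,z]]$, with constant terms $1$ and $e(\sigma)$ respectively, such that
$$T_\alpha(Y,D,E)=\prod_{j=1}^l A_j^{\int_Y\Theta_j}\cdot\prod_{i=1}^{|\alpha|}P_{\alpha_i}.$$
\end{theo}

\subsection{Outline of the paper}
Section \ref{sect:notations} contains the local facts about singularities.
In Section \ref{sect:hilb} we write the count as an integral $d_I$, where $I$ is the set of imposed conditions.
In Section \ref{sect:cuts} we express its connected part $a_I$ through complexes built from all the ways of cutting $I$ in two.
These complexes are exact off the small diagonal, and in Section \ref{sect:diag} we deduce that $a_I$ is universal.
The theorems follow formally in Section \ref{sect:univ}, and Section \ref{sect:formulas} gives two examples.

\subsection{Sources of the ideas}
The reduction to an integral on a Hilbert scheme is due to G\"ottsche \cite{Gott}.
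Sections \ref{sect:notations} and \ref{sect:hilb} are a shortened form of its extension in \cite{LT,Tz}.

The closest earlier proof is Rennemo's \cite{Renn}, which has no divisor and follows a method of J.~Li \cite{Li}.
From these papers we take the space which records a subscheme for every subset of the points, and the inclusion--exclusion over partitions.
The hard step in \cite{Renn} is to lift the resulting cohomology class to a class supported near the diagonal, compatibly with a topological comparison between the variety and its tangent bundle.
Our contribution is the complex of Section \ref{sect:cuts}, which makes this step unnecessary.
Its cohomology sheaves are already supported on the diagonal, they involve no choices, and they treat singularities and both kinds of tangency alike.

The principle that the logarithm of a factorizing system of sheaves lives on the diagonal appears in Okounkov's \cite[Lemma 5.3.4]{Ok}, proved in detail in \cite{Renn2}; we do not use that lemma.
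The sum over cuts is a case of Rota's crosscut formula \cite{Rota}.
Section \ref{sect:diag} adapts the classical description of natural bundles by representations of groups of coordinate changes; see \cite{PT}.

\section{Notations for singularity and tangency conditions}\label{sect:notations}

\subsection{Singularities}
Let $\sigma$ be an ICIS defined by $f:(\CC^m,0)\to(\CC^r,0)$.
Write $\cO=\cO_{\CC^m,0}$, let $\fm$ be its maximal ideal, and let $(f)$ be the ideal generated by the components of $f$.
If $\sigma$ is singular, put
$$\tau(\sigma)=\dim\cO^r/(Df\cdot\cO^m+(f)\cO^r).$$
If $\sigma$ is smooth, put $\tau(\sigma)=r-m$.

We use finite determinacy in the following form \cite{Wall}.
There is an integer $k$ such that every germ with the same $k$-jet as $f$ defines $\sigma$, and for any such $k$,
\begin{equation}\label{eq:det}
\fm^{k+1}\cO^r\subset \cT:=Df\cdot\fm\cO^m+(f)\cO^r .
\end{equation}
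Take the least such $k$ and put $R=\cO/\fm^{k+1}$.
Let $\xi(\sigma)=\Spec R/(f)$, and let $N(\sigma)$ be its length.

Let $O(\sigma)$ be the set of subschemes of $\CC^m$ which are supported at $0$ and isomorphic to $\xi(\sigma)$.
We regard its elements as ideals of $R$.
Let $\Sigma(\sigma)\subset R^r$ be the cone of $k$-jets of germs defining $\sigma$, and let $e(\sigma)$ be the degree of the closure of its image in $\PP(R^r)$.

\begin{lemm}\label{lem:local}
\begin{enumerate}
\item Each ideal in $O(\sigma)$ is generated by $r$ elements. A germ $g\in\cO^r$ defines $\sigma$ if and only if $(g)R\in O(\sigma)$.
\item $O(\sigma)$ is a smooth irreducible locally closed subvariety of the Hilbert scheme, of dimension $rN(\sigma)-\tau(\sigma)-m$.
\end{enumerate}
\end{lemm}

\begin{proof}
Two surjections from $R$ onto the same algebra differ by an automorphism of $R$.
So $O(\sigma)$ is the orbit of $(f)R$ under the connected algebraic group $\Aut(R)$.
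Two $r$-tuples generating the same ideal of a local ring differ by an invertible matrix.
So if $(g)R\in O(\sigma)$, then a coordinate change and an invertible matrix turn $g$ into a germ with the same $k$-jet as $f$, and $g$ defines $\sigma$.
The converse is clear, and (1) follows.

Only the dimension remains.
We have just seen that $\Sigma(\sigma)$ is the orbit of $f$ under $\Aut(R)\ltimes\GL_r(R)$.
Its tangent space at $f$ is the image of $\cT$, so by \eqref{eq:det} its codimension is $\dim\cO^r/\cT$.
This number equals $\tau(\sigma)+m$.
Indeed, for smooth $\sigma$ both are $r$.
For singular $\sigma$ the $m$ partial derivatives of $f$ are linearly independent modulo $\cT$.
Otherwise some vector field nonzero at $0$ would preserve $(f)$, and its flow would move the isolated singular point.

Finally, the fiber of $\Sigma(\sigma)\to O(\sigma)$ over an ideal $\fa$ is a nonempty open subset of $\fa^{\oplus r}$, which has codimension $rN(\sigma)$ in $R^r$.
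This gives (2).
\end{proof}

\subsection{Tangency conditions}
We treat the three kinds of conditions together.
Index the members of $\alpha$, $\beta$ and $\delta$ by a set $I=I_\alpha\sqcup I_\beta\sqcup I_\delta$.
Condition $i$ asks that $s|_{M_i}$ define the ICIS $\sigma_i$ at a point of $B_i$, where
$$(M_i,B_i)=\begin{cases}(D,\{p_i\})& \text{if } i\in I_\alpha,\\ (D,D)&\text{if } i\in I_\beta,\\ (Y,Y)&\text{if } i\in I_\delta.\end{cases}$$
The conditions in $I_\alpha$ are called \emph{assigned}.
Let $\Aut(\beta,\delta)$ be the group of permutations of $I_\beta$ and of $I_\delta$ which preserve the $\sigma_i$.

Let $Q^0_I$ be the variety of tuples $(x_i,Z_i)_{i\in I}$ such that the points $x_i\in B_i$ are distinct, and $Z_i\subset M_i$ is a subscheme supported at $x_i$ and isomorphic to $\xi(\sigma_i)$.
It is open and dense in $\prod_i Q^0_{\{i\}}$, and $Q^0_{\{i\}}\to B_i$ is a fiber bundle with fiber $O(\sigma_i)$.
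By Lemma \ref{lem:local}, $Q^0_I$ is smooth of pure dimension
$$q:=rN-\kappa .$$

\section{Diagonal formula}

\subsection{Hilbert schemes}\label{sect:hilb}
For nonempty $J\subset I$ put $N_J=\sum_{i\in J}N(\sigma_i)$.
A point of $Q_I^0$ determines a point $Z_J=\coprod_{i\in J}Z_i$ of the Hilbert scheme $Y^{[N_J]}$.

\begin{defn}
Let $Q_I$ be the closure, with its reduced structure, of $Q^0_I$ in
$$\prod_{i\in I}B_i\times\prod_{\varnothing\ne J\subset I}Y^{[N_J]}.$$
We write its points as $(x_i,Z_J)$.
Let $E_J$ be the tautological vector bundle on $Q_I$, of rank $rN_J$, with fiber $H^0(E|_{Z_J})$.
Put
$$d_I=\int_{Q_I}c_q(E_I).$$
For $I=\varnothing$, $Q_I$ is a point, $E_I=0$ and $d_I=1$.
\end{defn}

Every subset $J\subset I$ is itself a set of conditions, so $Q_J$ and $d_J$ are defined as well.

\begin{prop}\label{prop:count}
If $E$ is $N$-very ample, then $d_I>0$, and a general $\kappa$-dimensional $\PP(V)\subset\PP(H^0(E))$ has exactly $d_I/\#\Aut(\beta,\delta)$ members of type $(\alpha,\beta,\delta)$.
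\end{prop}

\begin{proof}
Put $H=H^0(E)$.
The evaluation map $H\otimes\cO_{Q_I}\to E_I$ is onto.
Let $W\subset Q_I\times\PP(H)$ be the bundle of lines in its kernel.
It has pure dimension $\dim\PP(H)-\kappa$.
The total Segre class of the kernel is $c(E_I)$, so the hyperplane class $\zeta$ of $\PP(H)$ satisfies
\begin{equation}\label{eq:segre}
\int_W\zeta^{\dim W}=d_I .
\end{equation}
Call a point $((x_i,Z_J),[s])$ of $W$ \emph{good} if
\begin{enumerate}
\item[(a)] it lies over $Q_I^0$, and $x_i\notin D$ for $i\in I_\delta$;
\item[(b)] $s$ and $s|_D$ are transverse to the zero section away from the points $x_i$;
\item[(c)] $s|_{M_i}$ defines $\sigma_i$ at $x_i$ for every $i$.
\end{enumerate}
The good points form a constructible set, and we claim that it is dense.
Condition (a) holds over a dense subset of $Q_I$.
Fix a point of this subset, and let $H_Z\subset H$ be the space of sections vanishing on $Z=Z_I$.
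By the ampleness assumption, vanishing on a given $Z'\supset Z$ of length $N+1$ imposes $r$ independent conditions on $H_Z$.

Taking $Z'$ to be $Z$ plus a point shows that $H_Z$ generates $E$ away from $Z$.
By Bertini's theorem a general $s\in H_Z$ satisfies (b).
Next, let $\fa$ be the ideal of $Z_i$ in the truncated local ring $R$ of $M_i$ at $x_i$.
If (c) fails for $i$, then by Lemma \ref{lem:local}(1) the components of $s|_{M_i}$ do not generate $\fa$.
By Nakayama's lemma they lie in an ideal $\fa'\supset\fm\fa$ of codimension one in $\fa$.
These ideals form a projective space of dimension at most $r-1$, and each imposes $r$ conditions on $H_Z$.
So a general $s\in H_Z$ satisfies (c), which proves the claim.

The points of $W$ which are not good thus form a set of smaller dimension, and $W$ is smooth at the good points.
By Kleiman's transversality theorem \cite{Kl}, the preimage in $W$ of a general $\PP(V)$ is a finite reduced set of good points.
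By \eqref{eq:segre} there are $d_I$ of them.

A section $s$ underlies a good point if and only if it has type $(\alpha,\beta,\delta)$.
The good points over $[s]$ then correspond to the $\#\Aut(\beta,\delta)$ ways of labeling its unassigned tangency points and non-induced singular points.
Indeed, $Z_i$ must be the subscheme of $\Spec R$ cut out by $s|_{M_i}$, being contained in it and of the same length.
This gives the count.
It also shows that $W\to\PP(H)$ is generically finite, so $d_I>0$.
\end{proof}

\begin{rem}
For general $V$ the members just counted have distinct zero schemes, so it does not matter whether we count sections or subvarieties.
To see this, we may assume $I\neq\varnothing$.
The sections with the same zero scheme $X$ as a given good point lie in one fiber of $W\to Q_I$.
They lie in a proper subspace of this fiber unless $X=Z_I$, and in that case $n=r$ and $q>0$.
Hence the pairs of distinct members of type $(\alpha,\beta,\delta)$ with equal zero schemes form a family of dimension less than $2\dim W$.
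But containing two given points imposes $2\dim W$ conditions on $\PP(V)$.
\end{rem}

\begin{lemm}\label{lem:e}
If $i$ is assigned, then $d_{\{i\}}=e(\sigma_i)$ for every $E$.
\end{lemm}

\begin{proof}
Choose coordinates on $D$ and a trivialization of $E$ near $p_i$.
Then $Q_{\{i\}}$ is the closure of $O(\sigma_i)$, and $E_{\{i\}}$ is a quotient of the trivial bundle with fiber $R^r$.
By Lemma \ref{lem:local}(1), the bundle of lines in the kernel maps birationally onto the closure of the image of $\Sigma(\sigma_i)$ in $\PP(R^r)$.
Its degree is $d_{\{i\}}$, as in \eqref{eq:segre}.
\end{proof}

\subsection{The complex of cuts}\label{sect:cuts}
For the rest of this section $E$ is arbitrary and $I$ is nonempty.
Define integers $a_J$, for nonempty $J\subset I$, recursively by
\begin{equation}\label{eq:conn}
d_J=\sum_{\pi}\ \prod_{J'\in\pi}a_{J'},
\end{equation}
where $\pi$ runs over the partitions of the set $J$.
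We will compute $a_I$ on the \emph{small diagonal}
$$\Delta=\{(x_i,Z_J)\in Q_I \mid \text{all the } x_i \text{ are equal}\}.$$

On $Q_I^0$, the scheme $Z_J$ is supported in $\{x_i\mid i\in J\}$, and $Z_{J'}\subset Z_J$ for $J'\subset J$.
Both conditions are closed, so they hold on all of $Q_I$.
In particular there are restriction maps $E_J\to E_{J'}$.
For a partition $\pi$ of $I$, consider the bundle
$$E_\pi=\bigoplus_{J\in\pi}E_J$$
of rank $rN$.
If $\pi'$ refines $\pi$, restriction gives a map $E_\pi\to E_{\pi'}$, and these maps are compatible with composition.
The bundle $E_\pi$ is pulled back along the projection $Q_I\to\prod_{J\in\pi}Q_J$.
This projection is birational, since $Q^0_I$ is open and dense in both spaces.
Therefore
\begin{equation}\label{eq:factor}
\int_{Q_I}c_q(E_\pi)=\prod_{J\in\pi}d_J=\sum_{\nu\text{ refines }\pi}\ \prod_{J\in\nu}a_J .
\end{equation}

\begin{defn}
A \emph{cut} is a partition of $I$ into two nonempty blocks.
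For a set $S$ of cuts, let $\pi(S)$ be their coarsest common refinement, with $\pi(\varnothing)=\{I\}$.
For each $j\geq0$, the bundles $\ext{j}E_{\pi(S)}$ and the restriction maps form a commutative cube with one direction for each cut.
The \emph{complex of cuts} $K_j$ is the total complex of this cube:
$$\ext{j}E_I\longrightarrow\bigoplus_{|S|=1}\ext{j}E_{\pi(S)}\longrightarrow\bigoplus_{|S|=2}\ext{j}E_{\pi(S)}\longrightarrow\cdots .$$
\end{defn}

\begin{lemm}\label{lem:exact}
The complex $K_j$ is exact on $Q_I\setminus\Delta$.
\end{lemm}

\begin{proof}
At a point outside $\Delta$, choose a cut $b=\{I',I''\}$ such that no $x_i$ with $i\in I'$ equals an $x_i$ with $i\in I''$.
For each $J$, the subschemes $Z_{J\cap I'}$ and $Z_{J\cap I''}$ of $Z_J$ are disjoint (here $Z_\varnothing=\varnothing$).
Their lengths add up to $N_J$, so $Z_J$ is their disjoint union.
Hence $E_{\pi(S)}\to E_{\pi(S\cup\{b\})}$ is an isomorphism near our point for every $S$.
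All edges of the cube in the direction $b$ are then isomorphisms.
So up to a shift $K_j$ is the cone of an isomorphism of complexes, and it is exact.
\end{proof}

We use the Riemann--Roch theorem in the following form \cite[Theorem 18.3 and Corollary 18.3.1]{Fu}.
A reduced projective scheme $Q$ of pure dimension $q$ carries a class $\Td(Q)=[Q]+(\text{terms of lower dimension})$ such that $\chi(Q,\mathcal V)=\int\ch(\mathcal V)\cap\Td(Q)$ for every vector bundle $\mathcal V$.
For smooth $Q$ it is the usual Todd class.

\begin{prop}[Diagonal formula]\label{prop:formula}
With $b_j=(-1)^{q-j}\binom{rN-j}{q-j}$, we have
$$a_I=\sum_{j=0}^q b_j\sum_{v}(-1)^v\chi\bigl(Q_I,\cH^v(K_j)\bigr).$$
\end{prop}

\begin{proof}
By \eqref{eq:factor},
$$\sum_S(-1)^{|S|}\int_{Q_I}c_q(E_{\pi(S)})=\sum_\nu\Bigl(\prod_{J\in\nu}a_J\Bigr)\sum_{S\subset C(\nu)}(-1)^{|S|},$$
where $C(\nu)$ is the set of cuts refined by $\nu$.
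The inner sum vanishes unless $C(\nu)$ is empty, that is, unless $\nu=\{I\}$.
So the left side equals $a_I$.

Let $\mathcal V$ be a bundle of rank $rN$ on $Q_I$, with Chern roots $\theta_i$.
The Chern character of $\sum_jb_j\ext{j}\mathcal V$ is the coefficient of $t^q$ in
$$\sum_j t^j(1-t)^{rN-j}\ch(\ext{j}\mathcal V)=\prod_i\bigl(1+t(\exp\theta_i-1)\bigr).$$
This coefficient is $c_q(\mathcal V)$ plus terms of higher degree.
By Riemann--Roch, $\int_{Q_I}c_q(\mathcal V)=\sum_jb_j\,\chi(Q_I,\ext{j}\mathcal V)$.
Taking $\mathcal V=E_{\pi(S)}$ gives $a_I=\sum_jb_j\,\chi(Q_I,K_j)$.
The Euler characteristic of a complex is the alternating sum of those of its cohomology sheaves, so the formula follows.
\end{proof}

\subsection{Sheaves on the diagonal}\label{sect:diag}
We call an object \emph{universal} if it depends only on $n$, $r$, $\alpha$, $\beta$ and $\delta$, and not on $Y$, $D$, $E$ or $\Omega$.

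\begin{prop}\label{prop:linear}
\begin{enumerate}
\item If $|\alpha|\geq2$, then $a_I=0$.
\item If $|\alpha|=1$, then $a_I$ is a universal constant.
\item If $|\alpha|=0$, then $a_I$ is a universal $\QQ$-linear combination of the Chern numbers of $(Y,D,E)$.
\end{enumerate}
\end{prop}

\begin{proof}
By Proposition \ref{prop:formula}, it suffices to prove the same statements for $\chi(Q_I,\cH)$, where $\cH=\cH^v(K_j)$.
By Lemma \ref{lem:exact} this sheaf is supported on $\Delta$.
The assigned points are distinct, so in case (1) the set $\Delta$ is empty and we are done.

In the other cases choose an index, say $1\in I$, such that $B:=B_1$ is contained in every $B_i$.
Thus $B$ is the assigned point in case (2), and it is $D$ or $Y$ in case (3).
For $i\ne1$ we have $B_i=M_i$.
By the Leray spectral sequence of $x_1:Q_I\to B$, it suffices to treat $\chi(B,\cF)$ for each sheaf
$$\cF=R^u(x_1)_*\cH .$$
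By GAGA we may work in the classical topology.
There Hilbert schemes of points also parametrize analytic families of finite subschemes.
So they are functorial for holomorphic open embeddings, and for holomorphic families of such embeddings.

\textbf{Step 1}. \emph{The sheaf $\cF$ is a vector bundle with a universal fiber.}
Repeat the construction of $Q_I$, $\Delta$ and $\cH$ for the variety $\CC^n$ with coordinates $w_1,\dots,w_n$, the divisor $D'=\{w_n=0\}$ and the trivial bundle of rank $r$, but with $B_1$ replaced by $\{0\}$.
Call the results $Q'$, $\Delta'$ and $\cH'$.
The proof of Lemma \ref{lem:exact} shows that $\cH'$ is supported on $\Delta'$.
This set is projective, being closed in a product of punctual Hilbert schemes.
So
$$F=H^u(Q',\cH')$$
is a universal vector space of finite dimension.

By a \emph{chart} we mean a holomorphic open embedding $\phi:U\to\CC^n$ of an open set $U\subset Y$, together with a trivialization of $E|_U$.
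If $B\neq Y$ we require $\phi^{-1}(D')=D\cap U$.
If $B=Y$, the divisor plays no role in the construction.
For $x\in B_U:=B\cap U$, the translate $\phi_x=\phi-\phi(x)$ is again a chart.
The map
$$(x_i,Z_J)\longmapsto\bigl(x_1,\ (\phi_{x_1}(x_i),\phi_{x_1}(Z_J))\bigr)$$
identifies the open subset of $Q_I$ where all $x_i$ lie in $U$ with an open neighborhood of $B_U\times\Delta'$ in $B_U\times Q'$.
Indeed, it is an isomorphism between open subsets of the ambient products, it matches the two loci whose closures we took, and these closures can be computed locally in the classical topology.

The trivialization of $E|_U$ identifies the bundles $E_J$ and their restriction maps on the two sides.
As $B_U\times Q'\to Q'$ is flat, it identifies $\cH$ with the pullback of $\cH'$.
Over $B_U$, the supports of these two sheaves lie inside the open sets just identified.
By the K\"unneth formula, the chart therefore gives an isomorphism
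\begin{equation}\label{eq:triv}
\cF|_{B_U}\cong F\otimes\cO_{B_U}.
\end{equation}
This proves (2). From now on $B$ is $D$ or $Y$.

\textbf{Step 2}. \emph{The transition functions of $\cF$ come from a universal representation.}
Let $G$ be the group of germs along $w=0$ of bundle automorphisms
$$(w,\eta)\longmapsto(g(w),h(w)\eta)$$
of $\CC^n\times\CC^r$, where $g$ is a biholomorphism fixing $0$ and $h$ is a holomorphic map to $\GL_r$.
If $B=D$ we require $g$ to preserve $D'$.
This group acts on the germ of $Q'$ along $\Delta'$ and on $\cH'$.
We obtain a universal representation $\rho:G\to\GL(F)$.

Consider a family of elements of $G$ which depends holomorphically on a point of a complex manifold $\Gamma$.
It acts in the same way on the germ of $\Gamma\times Q'$ along $\Gamma\times\Delta'$, and on the pullback of $\cH'$.
Hence it acts $\cO_\Gamma$-linearly on the direct image $F\otimes\cO_\Gamma$, compatibly with restriction to the points of $\Gamma$.
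Thus $\rho$ sends holomorphic families to holomorphic maps $\Gamma\to\GL(F)$.

For two charts $\phi$ and $\psi$, let $\gamma_{\psi\phi}(x)\in G$ consist of $\psi_x\circ\phi_x^{-1}$ and the change of trivialization.
These elements form a holomorphic cocycle on $B$.
By construction, the trivializations \eqref{eq:triv} have transition functions $\rho(\gamma_{\psi\phi}(x))$.

\textbf{Step 3}. \emph{We deform the cocycle to its linear part.}
For $t\in\CC^*$, define $\lambda_t\in G$ by $h=1$ and
$$g(w)=\begin{cases}(tw_1,\dots,tw_{n-1},tw_n)&\text{if }B=Y,\\ (tw_1,\dots,tw_{n-1},t^2w_n)&\text{if }B=D.\end{cases}$$
By Taylor expansion, the cocycle $\lambda_t^{-1}\gamma_{\psi\phi}(x)\lambda_t$ extends holomorphically to $t=0$.
When $B=D$, this uses that the last component of a map preserving $D'$ is divisible by $w_n$.
At $t=0$ we get the cocycle of the bundles
$$(T_Y,\,E)\ \text{ if }B=Y,\qquad (T_D,\,\cO_D(D),\,E|_D)\ \text{ if }B=D.$$
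It takes values in the subgroup $G_0=\GL_n\times\GL_r$ or $G_0=\GL_{n-1}\times\GL_1\times\GL_r$ of $G$.

Applying $\rho$ gives a vector bundle on $B\times\CC$.
At $t=1$ it is $\cF$.
At $t=0$ it is associated with the bundles just listed by the holomorphic representation $\rho|_{G_0}$.
These two bundles on $B$ have the same Chern character in $H^*(B,\QQ)$.
By the splitting principle, it is the sum of the exponentials of the weights of $\rho|_{G_0}$, evaluated on the Chern roots of the listed bundles.
Hence $\ch(\cF)$ is a universal polynomial in their Chern classes.

By Riemann--Roch, $\chi(B,\cF)$ is then the integral over $B$ of a universal polynomial in the same classes.
This proves (3) when $B=Y$.
When $B=D$, use $c(T_D)=c(T_Y)|_D/c(\cO_D(D))$ and $\int_D(\,\cdot\,)=\int_Yc_1(\cO(D))\,(\,\cdot\,)$.
\end{proof}

\section{Universal polynomials and generating series}\label{sect:univ}

Write $d_{\alpha,\beta,\delta}$ and $a_{\alpha,\beta,\delta}$ for $d_I$ and $a_I$.
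By Proposition \ref{prop:linear} and \eqref{eq:conn}, they do not depend on $\Omega$.
Set $a_{\varnothing,\varnothing,\varnothing}=0$ and define
$$L=\sum_{\beta,\delta}\frac{a_{\varnothing,\beta,\delta}\,y_\beta z_\delta}{\#\Aut(\beta,\delta)},\qquad
P_\sigma=\sum_{\beta,\delta}\frac{a_{(\sigma),\beta,\delta}\,y_\beta z_\delta}{\#\Aut(\beta,\delta)}.$$
By Proposition \ref{prop:linear}(3), $L=\sum_j(\int_Y\Theta_j)L_j$ for universal series $L_j$ without constant term.
By Proposition \ref{prop:linear}(2) the series $P_\sigma$ is universal, and by Lemma \ref{lem:e} its constant term is $e(\sigma)$.

\begin{proof}[Proof of Theorems \ref{thm:univ} and \ref{thm:prod}]
Consider \eqref{eq:conn} for $J=I$.
By Proposition \ref{prop:linear}(1), a partition contributes only if the assigned conditions lie in different blocks.
To give such a partition is to attach disjoint subsets of $I_\beta\sqcup I_\delta$ to the assigned conditions, and to partition what remains.
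The product and exponential rules for exponential generating series therefore give
\begin{equation}\label{eq:series}
\begin{split}
\sum_{\beta,\delta}\frac{d_{\alpha,\beta,\delta}\,y_\beta z_\delta}{\#\Aut(\beta,\delta)}
&=\exp(L)\prod_{i}P_{\alpha_i}\\
&=e(\alpha)\exp\Bigl(L+\sum_\sigma m_\sigma\log\frac{P_\sigma}{e(\sigma)}\Bigr).
\end{split}
\end{equation}
Let $T_{\beta,\delta}$ be the coefficient of $y_\beta z_\delta$ in the last exponential.
By Proposition \ref{prop:count}, $e(\alpha)T_{\beta,\delta}$ is the required number when $E$ is $N$-very ample.

The argument of that exponential has no constant term, and its coefficients are universal linear forms in the Chern numbers and the $m_\sigma$.
So $T_{\beta,\delta}$ is a universal polynomial of degree at most $|\beta|+|\delta|$.
Its part of that degree is $1/\#\Aut(\beta,\delta)$ times the product, over $i\in I_\beta\sqcup I_\delta$, of the coefficient of the corresponding variable $y_{\sigma_i}$ or $z_{\sigma_i}$.
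When all $m_\sigma$ vanish, this coefficient is $a_{\{i\}}=d_{\{i\}}$.
By Proposition \ref{prop:count} it is positive for a hyperplane in $\PP^n$ and a sufficiently ample $E$.
So no factor is the zero form, and the degree is exactly $|\beta|+|\delta|$.
This proves Theorem \ref{thm:univ}.

Theorem \ref{thm:prod} is the first line of \eqref{eq:series}, with $A_j=\exp(L_j)$.
\end{proof}

\section{Formulas}\label{sect:formulas}

The first example shows the complex of cuts in the simplest case.
The second shows that the factor $e(\alpha)$ is needed.

\begin{eg}[Curves on surfaces]
Let $n=2$ and $r=1$.
Contact of order $k$ with $D$ is the ICIS $\Spec\CC[t]/t^k$.
Its defining $k$-jets are the nonzero multiples of $t^k$, so $e(\alpha)=1$ for all $\alpha$.

Let $I=\{1,2\}$ consist of a contact of order $k$ at an assigned point $p$ and a contact of order $l\geq 2$ at an unassigned point $x$.
Then $Q_I=D$, $Z_I=kp+lx$ and $\Delta=\{p\}$.
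There is one cut, and $K_1$ is the complex $E_I\to E_{\{1\}}\oplus E_{\{2\}}$.
Near $p$ its determinant is, up to a unit, the resultant of $t^k$ and $(t-x)^l$, which vanishes to order $kl$.
Hence $a_I=-kl$.
Since $E_{\{2\}}$ is the bundle of $(l-1)$-jets of $E|_D$, we find
$$d_I=d_{\{1\}}d_{\{2\}}+a_I=l\,(\deg E|_D-k)+\binom l2\deg K_D .$$
This is the classical count of divisors with an $l$-fold point in a general $(l-1)$-dimensional subsystem of $\bigl|E|_D(-kp)\bigr|$.
\end{eg}

\begin{eg}[Assigned cusps]\label{eg:cusp}
Let $n=3$ and $r=1$, and let $\sigma$ be the ordinary cusp of a plane curve.
The closure of $\Sigma(\sigma)$ consists of the jets with no constant or linear part whose quadratic part has zero discriminant.
Thus $e(\sigma)=2$.
If $\alpha$ consists of $m$ cusps and $\beta=\delta=\varnothing$, then the number in Theorem \ref{thm:univ} is $2^m$.
It is the degree of the intersection of $3m$ hyperplanes and $m$ quadrics in $\PP^{4m}$, and it is not a polynomial in $m$.
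\end{eg}

\end{document}
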